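\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\expn}{\operatorname{e}}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{kor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}

\title{Model reduction for fully nonlinear stochastic systems\\ without point symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The error of balanced truncation for nonlinear stochastic systems is known to be bounded by twice the sum of the truncated Hankel singular values if the coefficients are point symmetric. This paper removes the symmetry assumption. We bound the error by the largest truncated singular value alone, multiplied by $2+\log^+\kappa$, where $\kappa$ measures the stiffness of the discarded dynamics. The bound needs only a simplified reachability Gramian and allows random multiplicative controls. A two-dimensional example shows that the factor $2+\log\kappa$ is optimal for every $\kappa\geq1$. In particular, without symmetry, no bound in terms of the truncated singular values alone is valid. A second estimate depends logarithmically on the asymmetry of the system and contains the known bound as its symmetric case. The proofs connect the full and the reduced model by a family of systems in which the discarded states are gradually damped.
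\end{abstract}

\section{Introduction}

Model order reduction replaces a large dynamical system by a small one with nearly the same input-output behaviour. Balanced truncation (BT) \cite{moore} does this by diagonalizing a reachability and an observability Gramian simultaneously and discarding the states with small Hankel singular values (HSVs) $\sigma_{r+1},\dots,\sigma_n$. For linear deterministic systems, the $L^2$-gain of the error is at most $2\sum_{k>r}\sigma_k$ \cite{enns,glover}.

Nonlinear balancing goes back to \cite{scherpen}. Error bounds of the classical form were obtained for incremental balancing by Besselink, van de Wouw, Scherpen and Nijmeijer \cite{bes13,bes14} and for generalized differential balancing by Kawano \cite{kawano}. These bounds assume an odd (point symmetric) vector field. As noted in \cite{kawano}, the Gramians can exist without this property, so the restriction comes from the error analysis. A bound for deterministic quadratic bilinear systems, based on series expansions and different Gramians, was recently given in \cite{trees}.

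For stochastic systems, bounds of the classical form are available for linear equations \cite{bdc,controlled} and for bilinear ones \cite{bilinear}. Nonlinear drifts, including non-odd ones, are treated in \cite{drift}, where the estimate carries additional trajectory-dependent terms unless further inequalities are imposed on the Gramians. The work closest to ours is that of Redmann \cite{source}, who allows nonlinear drift, diffusion and output maps. Its main result \cite[Theorem 5.2]{source} is
\begin{align}\label{old}
\|y-y_r\|_{L^2_T}\leq 2\sum_{k=r+1}^n\sigma_k\,\|\cU^{\frac12}u\|_{L^2_T}\exp\big\{\|\tilde u\|_{L^2_T}^2/(2\delta^2)\big\}.
\end{align}
Here $\tilde u$ is the multiplicative part of the control, and $\cU$ and $\delta$ are parameters of the Gramians. The hypotheses are that the coefficients of the state equation are point symmetric, that both Gramians are full (incremental) Gramians, and that $\tilde u$ is deterministic.

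The aim of this paper is to determine what holds without symmetry, for the same reduced model. Our main result, Theorem \ref{main}, replaces $2\sum_{k>r}\sigma_k$ in \eqref{old} by
\begin{align}\label{new}
\sigma_{r+1}\,(2+\log^+\kappa),\qquad \log^+\kappa:=\log\max\{1,\kappa\}.
\end{align}
No symmetry is assumed, the reachability Gramian may be a simplified one, and $\tilde u$ may be random. The number $\kappa$ can be estimated a priori by a growth constant of the drift times a time scale (Corollary \ref{apriori}). The logarithm cannot be avoided: Theorem \ref{sharp} shows that \eqref{new} is optimal for each $\kappa\geq 1$, so \eqref{old} is false without symmetry, whatever constant replaces $2$. For full Gramians, Theorem \ref{asym} gives a further bound for nonsymmetric systems that reduces to \eqref{old} in the symmetric case.

The usual time-domain proof estimates the difference and the sum of the full and the reduced state, see \cite{sandberg,bes13,source}, and the sum is what requires symmetry. We instead penalize the discarded states and follow the output while the penalty grows. Penalization is a standard device, and \eqref{new} resembles the logarithmic inequalities between $L^\infty$ and BMO norms \cite{kozono}. We are not aware of an earlier use of this argument for BT, or of the bound \eqref{new}, even for linear systems.

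Section \ref{sec2} fixes the setting. Section \ref{sec3} recalls the Gramians and writes them as dissipation inequalities, and Section \ref{sec4} introduces the reduced model. Section \ref{sec5} contains the error bounds and the proof of optimality. Two standard tools are stated in the appendix.

\section{Setting}\label{sec2}

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\geq0},\mathbb P)$ satisfy the usual conditions and let $w$ be a $q$-dimensional standard $(\mathcal F_t)$-Wiener process. On a finite interval $[0,T]$, we study
\begin{equation}\label{sys}
\begin{aligned}
dx&=[f(x)+Bu+G(x)u]\,dt+[\Gamma(x)+M(u)]\,dw,\qquad x(0)=0,\\
y&=h(x)+Eu.
\end{aligned}
\end{equation}
The maps $f:\R^n\to\R^n$, $G:\R^n\to\R^{n\times m}$ and $\Gamma=[\gamma_1\ \dots\ \gamma_q]:\R^n\to\R^{n\times q}$ are locally Lipschitz, $h$ is continuous, and all four vanish at the origin. Further, $M(u)=[M_1u\ \dots\ M_qu]$, and $B$, $E$, $M_j$ are matrices. A general noise covariance $K$, as in \cite{source}, is included. Indeed, write $K=K_0K_0^\top$ with $K_0$ of full column rank and replace $\Gamma$, $M$ by $\Gamma K_0$, $MK_0$. This changes neither the system nor the Gramian inequalities below.

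For vectors or matrices $Z,Z'$ and a positive definite $X$, put $\langle Z,Z'\rangle_X=\trace(Z^\top XZ')$ and $|Z|_X^2=\langle Z,Z\rangle_X$. We omit the subscript if $X=I$. The control $u$ is progressively measurable with $\|u\|_{L^2_T}^2:=\EE\int_0^T|u|^2dt<\infty$. The multiplicative control $\tilde u$ is obtained from $u$ by setting to zero each component whose column in $G$ vanishes identically. Thus $G(x)u=G(x)\tilde u$.

Throughout, we fix $\delta>0$, a positive definite $\cU\in\R^{m\times m}$ and a stopping time $\tau\leq T$. The main case is $\tau=T$. We define
\begin{gather*}
\phi(t)=\exp\Big\{-\delta^{-2}\int_0^t|\tilde u|^2ds\Big\},\\
\|Z\|_{\tau,X}^2=\EE\int_0^\tau\phi\,|Z|_X^2\,dt,\qquad \|Z\|_\tau=\|Z\|_{\tau,I},\qquad J=\|u\|_{T,\cU}.
\end{gather*}
The weight $\phi$ is a pathwise substitute for the Gronwall argument in \cite{source}. Clearly, $J\leq\|\cU^{\frac12}u\|_{L^2_T}$. If
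\begin{align}\label{rho}
\int_0^T|\tilde u|^2dt\leq\rho^2\quad\text{almost surely}
\end{align}
for a constant $\rho\geq0$, then
\begin{align}\label{unweight}
\Big(\EE\int_0^\tau|Z|^2dt\Big)^{\frac12}\leq\expn^{\rho^2/(2\delta^2)}\|Z\|_\tau.
\end{align}
For deterministic $\tilde u$, we can take $\rho=\|\tilde u\|_{L^2_T}$, which gives the exponential factor in \eqref{old}. Finally, for a real It\^o process $W$, we write $dW\preceq\psi\,dt$ if its drift is at most $\psi$.

\section{Gramians -- definition and dissipation inequalities}\label{sec3}

For $x,x'\in\R^n$, $v\in\R^m$ and $X>0$, we set
\begin{align*}
\cL_X(x,x',v)&=2\langle x-x',f(x)-f(x')+Bv\rangle_X+\delta^2|G(x)-G(x')|_X^2\\
&\quad+|\Gamma(x)-\Gamma(x')+M(v)|_X^2,\\
U_X&=\cU-\sum_{j=1}^qM_j^\top XM_j,\\
S_X(x,x')&=B^\top X(x-x')+\sum_{j=1}^qM_j^\top X(\gamma_j(x)-\gamma_j(x')).
\end{align*}
The quantity $\cL_X(x,x',0)$ is denoted by $LV_X(x,x';\delta)$ in \cite{source}, from which the next definition is taken.

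\begin{defn}\label{gram}
A matrix $P>0$ is a full reachability Gramian if $U_{P^{-1}}>0$ and
\begin{align}\label{Pdef}
\cL_{P^{-1}}(x,x',0)\leq-S_{P^{-1}}(x,x')^\top U_{P^{-1}}^{-1}S_{P^{-1}}(x,x')
\end{align}
for all $x,x'\in\R^n$. It is a simplified reachability Gramian if \eqref{Pdef} is required only for $x'=0$. A matrix $Q>0$ is a full observability Gramian if, for all $x,x'\in\R^n$,
\begin{align}\label{O}
\cL_Q(x,x',0)\leq-|h(x)-h(x')|^2.
\end{align}
\end{defn}

By \cite[Theorem 3.7]{source}, full Gramians exist if $\Gamma$ and $h$ are globally Lipschitz and there are $X>0$ and $\lambda>0$ with
\begin{align}\label{stab}
\cL_X(x,x',0)\leq-\lambda|x-x'|_X^2\quad\text{for all }x,x'\in\R^n.
\end{align}
This criterion does not involve symmetry. We use the reachability inequality only in the following form.

\begin{prop}
A full reachability Gramian satisfies
\begin{align}\label{R}
\cL_{P^{-1}}(x,x',v)\leq|v|_\cU^2
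\end{align}
for all $x,x'\in\R^n$ and $v\in\R^m$. A simplified one satisfies \eqref{R} for $x'=0$.
\end{prop}
\begin{proof}
Let $S=S_{P^{-1}}(x,x')$ and $U=U_{P^{-1}}$. Expanding the square gives
\[
\cL_{P^{-1}}(x,x',v)-|v|_\cU^2=\cL_{P^{-1}}(x,x',0)+2v^\top S-v^\top Uv .
\]
Since $2v^\top S-v^\top Uv\leq S^\top U^{-1}S$, the claim follows from \eqref{Pdef}.
\end{proof}

The multiplicative control is handled by Young's inequality:
\begin{align}\label{young}
2\langle x-x',(G(x)-G(x'))u\rangle_X\leq\delta^2|G(x)-G(x')|_X^2+\delta^{-2}|\tilde u|^2|x-x'|_X^2.
\end{align}

\section{Reduced order model based on balancing and truncation}\label{sec4}

From now on, $P$ is at least a simplified reachability Gramian and $Q$ is a full observability Gramian. A change of variables $x\mapsto\mathcal Sx$ turns them into Gramians $\mathcal SP\mathcal S^\top$ and $\mathcal S^{-\top}Q\mathcal S^{-1}$ of the same type, and $\mathcal S$ can be chosen so that both are equal and diagonal \cite[Proposition 4.1]{source}. We therefore assume that \eqref{sys} is balanced:
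\[
P=Q=\Sigma=\diag(\sigma_1,\dots,\sigma_n),\qquad\sigma_1\geq\dots\geq\sigma_n>0.
\]
Fix $1\leq r<n$. Write $\Sigma=\diag(\Sigma_1,\Sigma_2)$ with $\Sigma_1\in\R^{r\times r}$, and put $\Pi_1=[I_r\ \ 0]$, $\Pi_2=[0\ \ I_{n-r}]$ and $\sigma=\sigma_{r+1}$. The only property of the truncated HSVs needed for the main theorem is
\begin{align}\label{tail}
\Sigma_2\leq\sigma^2\Sigma_2^{-1}.
\end{align}
The reduced model is
\begin{equation}\label{rom}
\begin{aligned}
dx_r&=[f_r(x_r)+B_ru+G_r(x_r)u]\,dt+[\Gamma_r(x_r)+M_r(u)]\,dw,\qquad x_r(0)=0,\\
y_r&=h_r(x_r)+Eu,
\end{aligned}
\end{equation}
where $f_r=\Pi_1f(\Pi_1^\top\cdot)$, $G_r=\Pi_1G(\Pi_1^\top\cdot)$, $\Gamma_r=\Pi_1\Gamma(\Pi_1^\top\cdot)$, $h_r=h(\Pi_1^\top\cdot)$, $B_r=\Pi_1B$ and $M_r(\cdot)=\Pi_1M(\cdot)$. The first part of the next statement is essentially \cite[Proposition 5.1]{source}.

\begin{prop}\label{inherit}
The reduced coefficients satisfy \eqref{O} and \eqref{R} with $P=Q=\Sigma_1$, where $x'=0$ in \eqref{R} if the original reachability Gramian is a simplified one. Moreover, \eqref{sys} and \eqref{rom} have unique solutions on $[0,T]$. The same is true if the signs of $B_r$ and $M_r$ are reversed.
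\end{prop}
\begin{proof}
Insert $x=\Pi_1^\top x_r$ and $x'=\Pi_1^\top x_r'$ into \eqref{O} and \eqref{R}. As $\Sigma$ is diagonal, the inner product in $\cL$ involves only the first $r$ rows, and the two squared norms can only decrease when the other rows are dropped. This proves the first claim. By \eqref{R} and \eqref{young},
\begin{align}\label{coercive}
2\langle x,f(x)\pm Bu+G(x)u\rangle_{\Sigma^{-1}}+|\Gamma(x)\pm M(u)|_{\Sigma^{-1}}^2\leq|u|_\cU^2+\delta^{-2}|\tilde u|^2|x|_{\Sigma^{-1}}^2,
\end{align}
and likewise for the reduced coefficients. On bounded sets, the coefficients are Lipschitz in $x$ with a constant of order $1+|u(t)|$. Hence Lemma \ref{exist} applies in the coordinates $\Sigma^{-\frac12}x$ and $\Sigma_1^{-\frac12}x_r$.
\end{proof}

\section{Properties of the reduced system}\label{sec5}

\subsection{Damping the discarded states}

All processes compared below solve equations of one type. Let $v\in\{0,u,-u\}$, let $p$ be an $\R^{n-r}$-valued progressively measurable process with integrable paths, and let $\theta\in[0,1]$. We call $\xi$ a \emph{trajectory with data} $(v,p,\theta)$ if $\xi(0)=0$ and
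\begin{align}\label{mod}
d\xi=[f(\xi)+Bv+G(\xi)u-\Pi_2^\top p]\,dt+\diag(I_r,\theta I_{n-r})[\Gamma(\xi)+M(v)]\,dw.
\end{align}
With such a trajectory we associate $z=\Pi_2\xi$ and $g=\Pi_2[\Gamma(\xi)+M(v)]$. The full state $x$ has data $(u,0,1)$, and the zero process has data $(0,0,1)$. The embedded reduced state $\hat x=\Pi_1^\top x_r$ has data $(u,\hat p,0)$, where
\begin{align}\label{resid}
\hat p=\Pi_2[f(\hat x)+Bu+G(\hat x)u]
\end{align}
is the drift residual of the reduced model. For this trajectory, $\hat z=0$, $\hat g=\Pi_2[\Gamma(\hat x)+M(u)]$ and $h(\hat x)=h_r(x_r)$.

\begin{lem}\label{compare}
Let $\xi$ and $\xi'$ be trajectories with data $(v,p,\theta)$ and $(v',p',\theta')$. For $Y>0$, put
\[
D_Y=-2\langle z-z',p-p'\rangle_Y+|\theta g-\theta'g'|_Y^2-|g-g'|_Y^2.
\]
\begin{itemize}
\item[(i)] If $v=v'$, then
$d\big(\phi|\xi-\xi'|_\Sigma^2\big)\preceq\phi\big(D_{\Sigma_2}-|h(\xi)-h(\xi')|^2\big)dt$.
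\item[(ii)] If $P$ is a full Gramian, or if $\xi'$ is the zero process with data $(0,0,1)$, then
\[
d\big(\phi|\xi-\xi'|_{\Sigma^{-1}}^2\big)\preceq\phi\big(D_{\Sigma_2^{-1}}+|v-v'|_\cU^2\big)dt.
\]
\end{itemize}
\end{lem}
\begin{proof}
Let $(X,Y)$ be $(\Sigma,\Sigma_2)$ or $(\Sigma^{-1},\Sigma_2^{-1})$, and let $\Delta=\xi-\xi'$. The diffusion coefficient of $\Delta$ is $\Gamma(\xi)-\Gamma(\xi')+M(v-v')$ with its last $n-r$ rows, $g-g'$, replaced by $\theta g-\theta'g'$. By It\^o's formula, the drift of $|\Delta|_X^2$ therefore equals
\begin{multline*}
2\langle\Delta,f(\xi)-f(\xi')+B(v-v')+(G(\xi)-G(\xi'))u\rangle_X\\
+|\Gamma(\xi)-\Gamma(\xi')+M(v-v')|_X^2+D_Y.
\end{multline*}
By \eqref{young}, this is at most $\cL_X(\xi,\xi',v-v')+D_Y+\delta^{-2}|\tilde u|^2|\Delta|_X^2$. The last term cancels in the product rule for $\phi|\Delta|_X^2$, since $\dot\phi=-\delta^{-2}|\tilde u|^2\phi$. It remains to apply \eqref{O} or \eqref{R}.
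\end{proof}

We now introduce the intermediate systems. Fix $\Lambda>0$. For $\mu\in[0,1]$, let $x^\mu$ be the solution of \eqref{mod} with data
\[
(u,\ \Lambda\mu z^\mu,\ \theta_\mu),\qquad z^\mu=\Pi_2x^\mu,\qquad\theta_\mu=\frac{1-\mu}{1+\mu}.
\]
The discarded states are thus damped at rate $\Lambda\mu$, and their noise is scaled by $\theta_\mu$. Both changes can only decrease the left-hand side of \eqref{coercive}, so $x^\mu$ exists and is unique by Lemma \ref{exist}. We write $g^\mu=\Pi_2[\Gamma(x^\mu)+M(u)]$ and $y^\mu=h(x^\mu)+Eu$. Note that $x^0=x$ and $y^0=y$.

\begin{lem}\label{damp}
Suppose that $a,c\geq0$ satisfy
\begin{align}\label{ac}
\|\Pi_2x\|_{\tau,\Sigma_2}\leq a\,\sigma J,\qquad\|\Pi_2[\Gamma(x)+M(u)]\|_{\tau,\Sigma_2}\leq c\,\sigma J.
\end{align}
Then, for all $\Lambda>0$ and $\mu\in(0,1]$,
\[
\|y-y^\mu\|_\tau\leq\sigma J\Big(1+\log^+\sqrt{\mu(\Lambda a^2/2+c^2)}\Big).
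\]
\end{lem}
\begin{proof}
We use $1-\theta_\mu^2=4\mu/(1+\mu)^2$ repeatedly and define
\[
\mathcal E_{\mu,Y}=\frac\Lambda2|z^\mu|_Y^2+\frac{|g^\mu|_Y^2}{(1+\mu)^2}.
\]
First, we compare $x^\mu$ with the zero process. For this pair,
\[
D_Y=-2\Lambda\mu|z^\mu|_Y^2-(1-\theta_\mu^2)|g^\mu|_Y^2=-4\mu\,\mathcal E_{\mu,Y}.
\]
Lemma \ref{compare}(ii), Lemma \ref{expect} and \eqref{tail} give
\begin{align}\label{energy}
\EE\int_0^\tau\phi\,\mathcal E_{\mu,\Sigma_2}\,dt\leq\sigma^2\,\EE\int_0^\tau\phi\,\mathcal E_{\mu,\Sigma_2^{-1}}\,dt\leq\frac{\sigma^2J^2}{4\mu},\qquad 0<\mu\leq1.
\end{align}

Next, we compare $x^\mu$ with $x^\nu$ for $0\leq\mu<\nu\leq1$. Completing squares, with all norms weighted by $\Sigma_2$, yields
\begin{align*}
-2\Lambda\langle z^\mu-z^\nu,\mu z^\mu-\nu z^\nu\rangle
&=\frac{\Lambda(\nu-\mu)^2}{2\nu}|z^\mu|^2-2\Lambda\nu\Big|z^\nu-\frac{\mu+\nu}{2\nu}z^\mu\Big|^2,\\
|\theta_\mu g^\mu-\theta_\nu g^\nu|^2-|g^\mu-g^\nu|^2
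&=\frac{(\theta_\mu-\theta_\nu)^2}{1-\theta_\nu^2}|g^\mu|^2-(1-\theta_\nu^2)\Big|g^\nu-\frac{1-\theta_\mu\theta_\nu}{1-\theta_\nu^2}g^\mu\Big|^2.
\end{align*}
Since $\theta_\mu-\theta_\nu=\frac{2(\nu-\mu)}{(1+\mu)(1+\nu)}$, we have $\frac{(\theta_\mu-\theta_\nu)^2}{1-\theta_\nu^2}=\frac{(\nu-\mu)^2}{\nu(1+\mu)^2}$. Hence $D_{\Sigma_2}\leq\frac{(\nu-\mu)^2}{\nu}\mathcal E_{\mu,\Sigma_2}$, and Lemmas \ref{compare}(i) and \ref{expect} show that
\begin{align}\label{step}
\|y^\mu-y^\nu\|_\tau^2\leq\frac{(\nu-\mu)^2}{\nu}\,\EE\int_0^\tau\phi\,\mathcal E_{\mu,\Sigma_2}\,dt.
\end{align}
For $\mu=0$, assumption \eqref{ac} turns this into
\begin{align}\label{start}
\|y-y^\nu\|_\tau\leq\sigma J\sqrt{\nu(\Lambda a^2/2+c^2)}.
\end{align}
For $\mu>0$, we insert \eqref{energy} into \eqref{step} and obtain
\[
\|y^\mu-y^\nu\|_\tau\leq\sigma J\,\frac{\nu-\mu}{2\sqrt{\mu\nu}}=\sigma J\sinh\Big(\frac12\log\frac\nu\mu\Big).
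\]
Apply this to consecutive points of the grid $\mu(\nu/\mu)^{j/N}$, $j=0,\dots,N$, and add the results. As $N\sinh(s/N)\to s$ for $N\to\infty$, we arrive at
\begin{align}\label{middle}
\|y^\mu-y^\nu\|_\tau\leq\frac{\sigma J}{2}\log\frac\nu\mu,\qquad0<\mu<\nu\leq1.
\end{align}

Finally, fix $\mu\in(0,1]$ and let $k=\sqrt{\mu(\Lambda a^2/2+c^2)}$. If $k\leq1$, the claim follows from \eqref{start}. Otherwise, put $\mu_0=\mu/k^2$. Then $\|y-y^{\mu_0}\|_\tau\leq\sigma J$ by \eqref{start} and $\|y^{\mu_0}-y^\mu\|_\tau\leq\sigma J\log k$ by \eqref{middle}.
\end{proof}

\subsection{Error bounds}

We can now prove the main result. It requires no symmetry of the coefficients.

\begin{thm}\label{main}
Let \eqref{sys} be balanced with respect to a simplified reachability Gramian and a full observability Gramian, and let $y_r$ be the output of \eqref{rom}. Suppose that $a,c\geq0$ satisfy \eqref{ac} and that the residual \eqref{resid} satisfies $\|\hat p\|_{\tau,\Sigma_2}\leq b\,\sigma_{r+1}J$ for some $b>0$. Put
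\[
\kappa=\sqrt{a^2b^2/4+c^2}.
\]
Then
\begin{align}\label{mainbound}
\|y-y_r\|_\tau\leq\sigma_{r+1}\,(2+\log^+\kappa)\,J.
\end{align}
In particular, if $\tau=T$ and \eqref{rho} holds, then
\[
\|y-y_r\|_{L^2_T}\leq\sigma_{r+1}\,(2+\log^+\kappa)\,\|\cU^{\frac12}u\|_{L^2_T}\exp\{\rho^2/(2\delta^2)\}.
\]
\end{thm}
\begin{proof}
Choose $\Lambda=b^2/2$. Lemma \ref{damp} with $\mu=1$ gives $\|y-y^1\|_\tau\leq\sigma J(1+\log^+\kappa)$. The trajectories $x^1$ and $\hat x$ have data $(u,\Lambda z^1,0)$ and $(u,\hat p,0)$, and $\hat z=0$. For this pair,
\[
D_{\Sigma_2}=-2\Lambda|z^1|_{\Sigma_2}^2+2\langle z^1,\hat p\rangle_{\Sigma_2}-|g^1-\hat g|_{\Sigma_2}^2\leq\frac{|\hat p|_{\Sigma_2}^2}{2\Lambda}.
\]
Lemmas \ref{compare}(i) and \ref{expect} yield $\|y^1-y_r\|_\tau\leq\|\hat p\|_{\tau,\Sigma_2}/b\leq\sigma J$. The triangle inequality proves \eqref{mainbound}, and the last statement follows from \eqref{unweight}.
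\end{proof}

Roughly speaking, $a^2$ is the slowest time scale of the discarded states and $b^2$ is their fastest rate. The residual, and hence $b$, can be evaluated by simulating the reduced model. The next corollary bounds all three constants without any simulation. It involves only the growth of $f$, measured in the $P^{-1}$-norm, which does not depend on the coordinates.

\begin{kor}\label{apriori}
Let the Gramians be as in Theorem \ref{main} and let \eqref{rho} hold. Choose $\alpha\geq0$ such that
\begin{align}\label{margin}
\cL_{\Sigma^{-1}}(x,0,v)\leq|v|_\cU^2-\alpha|x|_{\Sigma^{-1}}^2\quad\text{for all }x,v,
\end{align}
which is always possible with $\alpha=0$, and put $T_\alpha=\min\{T,1/\alpha\}$. Let $R\in(0,\infty]$ and $\ell>0$ be such that $|f(x)|_{\Sigma^{-1}}\leq\ell|x|_{\Sigma^{-1}}$ whenever $|x|_{\Sigma^{-1}}\leq R$. Define
\[
\tau=T\wedge\inf\big\{t:\max\{|x(t)|_{\Sigma^{-1}},|\hat x(t)|_{\Sigma^{-1}}\}>R\big\},\qquad
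\bar J=\|\cU^{\frac12}u\|_{L^2_T}\expn^{\rho^2/(2\delta^2)}.
\]
Then
\[
\Big(\EE\int_0^\tau|y-y_r|^2dt\Big)^{\frac12}\leq\sigma_{r+1}\Big(2+\log\big[(3+\rho/\delta)(1+\ell\,T_\alpha)\big]\Big)\bar J,
\qquad\mathbb P(\tau<T)\leq\frac{2\bar J^2}{R^2}.
\]
We have $\tau=T$ if $f$ grows at most linearly and $R=\infty$. We also have $\tau=T$ if the system and the control are deterministic and $R\geq\bar J$.
\end{kor}
\begin{proof}
In this proof, all state-space norms are weighted by $\Sigma^{-1}$. Let $\xi\in\{x,\hat x\}$ and $W=\phi|\xi|^2$. Comparing $\xi$ with the zero process gives $D_{\Sigma_2^{-1}}\leq0$. The proof of Lemma \ref{compare}(ii), with \eqref{margin} in place of \eqref{R}, thus shows that $dW\preceq(\phi|u|_\cU^2-\alpha W)dt$. By Lemma \ref{expect}, $\EE W(\tau')\leq J^2$ for every stopping time $\tau'\leq T$, and $\alpha\,\EE\int_0^TW\,dt\leq J^2$. The same lemma applies to the product $(\rho^2-\int_0^t|\tilde u|^2ds)W(t)$, whose drift is at most $\rho^2\phi|u|_\cU^2-|\tilde u|^2W$. Altogether,
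\begin{align}\label{moments}
\EE\int_0^TW\,dt\leq T_\alpha J^2,\qquad\EE\int_0^T|\tilde u|^2W\,dt\leq\rho^2J^2.
\end{align}
On $\{\tau<T\}$, one of the two processes $W$ satisfies $W(\tau)\geq\expn^{-\rho^2/\delta^2}R^2$. This gives the bound on $\mathbb P(\tau<T)$. In the deterministic case, $W\leq J^2$ implies $|\xi|\leq\bar J$, which proves the last assertion.

For $|x|\leq R$, inequality \eqref{R} with $x'=0$ yields
\[
2\langle x,Bv\rangle+\delta^2|G(x)|^2+|\Gamma(x)+M(v)|^2\leq|v|_\cU^2+2\ell|x|^2.
\]
We choose $v=0$, then $x=0$, and then $x=Bv/(2\ell)$ with $v$ small. Using homogeneity in the last case, we find
\[
\delta^2|G(x)|^2+|\Gamma(x)|^2\leq2\ell|x|^2,\qquad|M(v)|\leq|v|_\cU,\qquad|Bv|\leq\sqrt{2\ell}\,|v|_\cU
\]
for $|x|\leq R$ and all $v$. Moreover, $|\Pi_2Z|_{\Sigma_2}\leq\sigma|Z|_{\Sigma^{-1}}$ by \eqref{tail}. Together with \eqref{moments}, this shows that Theorem \ref{main} applies with
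\[
a=\sqrt{T_\alpha},\qquad b=\ell\sqrt{T_\alpha}+\sqrt{2\ell}\,(1+\rho/\delta),\qquad c=1+\sqrt{2\ell T_\alpha}.
\]
With $s=\ell T_\alpha$, we obtain
\[
\kappa\leq ab/2+c=1+s/2+\sqrt{s/2}\,(3+\rho/\delta)\leq(3+\rho/\delta)(1+s).
\]
The claim now follows from \eqref{mainbound} and \eqref{unweight}.
\end{proof}

If $\alpha>0$, the factor in Corollary \ref{apriori} stays bounded as $T\to\infty$. The next example has a drift that is not point symmetric and is typical of discretized reaction diffusion equations.

\begin{example}
Let $f(x)=Ax+\beta x^{\circ2}-x^{\circ3}$, with componentwise powers and $\beta\neq0$. Let $G=0$, let $h$ be globally Lipschitz, and let $\Gamma$ be globally Lipschitz with constant $c_\Gamma$. Since $2\beta s-3s^2\leq\beta^2/3$ for real $s$, condition \eqref{stab} holds with $X=I$ if $A+A^\top+(2\beta^2/3+c_\Gamma^2)I<0$. The Gramians then exist, but \eqref{old} does not apply. In Corollary \ref{apriori}, we can take $\ell$ of order $1+R^2$. The error factor is therefore $\sigma_{r+1}(\mathrm{const}+2\log(1+R))$, up to a time that equals $T$ with probability at least $1-2\bar J^2/R^2$. For bounded controls, the reduced state has moments of all orders by the usual It\^o--Gronwall argument. Then $b$ is finite and Theorem \ref{main} applies with $\tau=T$. Corollary \ref{apriori} also covers \cite[Example 5.4]{source}, where $G(x)=x^{\circ2}$ and no error bound was available.
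\end{example}

\begin{remark}
Theorem \ref{main} can be much stronger than \eqref{old} for symmetric and even for linear systems, since the number of truncated states does not enter. Consider $\dot x_k=-x_k+\sqrt{2\sigma_k}\,u_k$ and $y_k=\sqrt{2\sigma_k}\,x_k$ for $k=1,\dots,n$, with $\sigma_k=1/k$ and $\cU=I$. Here $a=b=\sqrt2$ and $c=0$ are admissible, so \eqref{mainbound} gives the factor $2\sigma_{r+1}$. The factor in \eqref{old} tends to infinity with $n$.
\end{remark}

If the HSVs decay quickly and $\kappa$ is large, however, \eqref{old} is the smaller bound for symmetric systems. We therefore prove a second estimate, in which only the asymmetry of the system enters the logarithm.

Suppose for the moment that $\Sigma_2=\sigma I$. Let $\check x_r$ solve \eqref{rom} with the signs of $B_r$ and $M_r$ reversed. Then $\check x=\Pi_1^\top\check x_r$ has data $(-u,\check p,0)$, where $\check p=\Pi_2[f(\check x)-Bu+G(\check x)u]$, and $\check g=\Pi_2[\Gamma(\check x)-M(u)]$. We set
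\begin{align*}
e_0&=\hat p+\check p=\Pi_2\big[f(\hat x)+f(\check x)+(G(\hat x)+G(\check x))u\big],\\
e_1&=\hat g+\check g=\Pi_2\big[\Gamma(\hat x)+\Gamma(\check x)\big].
\end{align*}
If $f$, $G$ and $\Gamma$ are point symmetric, then $\check x=-\hat x$ by uniqueness, so $e_0$ and $e_1$ vanish.

\begin{defn}
A number $\eta\geq0$ is an asymmetry bound for a truncation with $\Sigma_2=\sigma I$ in either of the following cases:
\begin{itemize}
\item $\eta=0$, and $e_0$ and $e_1$ vanish;
\item $\eta=(a\bar b+c\bar c)/2$, where $a,c\geq0$ satisfy \eqref{ac} and $\bar b,\bar c>0$ satisfy $\|e_0\|_{\tau,\Sigma_2}\leq\bar b\,\sigma J$ and $\|e_1\|_{\tau,\Sigma_2}\leq\bar c\,\sigma J$.
\end{itemize}
\end{defn}

\begin{thm}\label{asym}
Let \eqref{sys} be balanced with respect to full Gramians. Let $r=k_0<k_1<\dots<k_N=n$ be such that $\sigma_i=\sigma_{k_j}$ for $k_{j-1}<i\leq k_j$. Let $\eta_j$ be an asymmetry bound for the truncation of the model of order $k_j$ to order $k_{j-1}$. Then
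\[
\|y-y_r\|_\tau\leq2\sum_{j=1}^N\sigma_{k_j}\big(1+\log(1+\eta_j)\big)J.
\]
If $f$, $G$ and $\Gamma$ are point symmetric, we can take all $\eta_j=0$.
\end{thm}
\begin{proof}
By Proposition \ref{inherit}, each intermediate model satisfies \eqref{O} and \eqref{R}. It also satisfies $G_k(x)u=G_k(x)\tilde u$, where $k$ is its order. The preceding lemmas therefore apply to it with the same $\phi$ and $J$. Truncation preserves point symmetry as well. By the triangle inequality, it suffices to treat $N=1$, that is, $\Sigma_2=\sigma I$. We write $\eta=\eta_1$.

Consider
\[
W=\phi\big(|x^\mu-\hat x|_\Sigma^2+\sigma^2|x^\mu-\check x|_{\Sigma^{-1}}^2\big).
\]
For $\mu=0$, this is the combination of quadratic forms used in \cite{bes13,source}, with $\check x$ in place of $-\hat x$. We apply Lemma \ref{compare}(i) to the first term and Lemma \ref{compare}(ii) to the second. Since $\sigma^2\Sigma_2^{-1}=\Sigma_2$,
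\begin{align}\label{W}
dW\preceq\phi\big(4\sigma^2|u|_\cU^2+\mathcal R_\mu-|y^\mu-y_r|^2\big)dt,
\end{align}
where, with the norms of the discarded blocks weighted by $\Sigma_2$,
\begin{align*}
\mathcal R_\mu&=2\langle z^\mu,e_0\rangle-4\Lambda\mu|z^\mu|^2+2\theta_\mu^2|g^\mu|^2-|g^\mu-\hat g|^2-|g^\mu-\check g|^2\\
&\leq2\langle z^\mu,e_0\rangle-4\Lambda\mu|z^\mu|^2+2\langle g^\mu,e_1\rangle-2(1-\theta_\mu^2)|g^\mu|^2-\tfrac12|e_1|^2.
\end{align*}
The inequality uses $|g^\mu-\hat g|^2+|g^\mu-\check g|^2\geq\frac12|2g^\mu-e_1|^2$.

Suppose that $\eta\leq1$, and take $\mu=0$. Then $\mathcal R_0\leq2|z^0||e_0|+2|g^0||e_1|$. Lemma \ref{expect} and the Cauchy--Schwarz inequality give $\|y-y_r\|_\tau^2\leq4\sigma^2J^2(1+\eta)$. The claim follows because $\sqrt{1+\eta}\leq1+\eta/2\leq1+\log(1+\eta)$ on $[0,1]$.

Suppose that $\eta>1$, and take $\mu=\min\{1,\bar c^2/4\}$ and $\Lambda=\bar b^2/(2\mu)$. Maximizing the upper bound for $\mathcal R_\mu$ over $z^\mu$ and $g^\mu$ yields
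\[
\mathcal R_\mu\leq\frac{|e_0|^2}{4\Lambda\mu}+\frac{(1-\mu)^2}{8\mu}|e_1|^2.
\]
We have $\bar b^2/(4\Lambda\mu)=\frac12$ and $(1-\mu)^2\bar c^2/(8\mu)\leq\frac12$. Hence \eqref{W} and Lemma \ref{expect} imply $\|y^\mu-y_r\|_\tau\leq\sqrt5\,\sigma J$. Furthermore,
\[
\mu(\Lambda a^2/2+c^2)\leq(a^2\bar b^2+c^2\bar c^2)/4\leq\eta^2,
\]
so Lemma \ref{damp} gives $\|y-y^\mu\|_\tau\leq\sigma J(1+\log\eta)$. Finally, $1+\sqrt5+\log\eta\leq2+2\log(1+\eta)$, since $(1+\eta)^2\geq4\eta$ and $\log4>\sqrt5-1$.
\end{proof}

For point symmetric coefficients, deterministic $\tilde u$ and $\tau=T$, Theorem \ref{asym} and \eqref{unweight} give \eqref{old}, with repeated HSVs counted only once as in the linear theory \cite{enns,glover}.

\subsection{Optimality of the error bound}

We show that neither the logarithm nor the constants in Theorem \ref{main} can be improved for $\kappa\geq1$. This is already the case for deterministic systems with linear output and full Gramians.

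\begin{thm}\label{sharp}
Let $\kappa\geq1$ and $0<C<2+\log\kappa$. There are $T>0$ and a system \eqref{sys} with $n=2$, scalar input, globally Lipschitz $f$, linear $h$ and vanishing $G,\Gamma,M,E$ that have the following properties.
\begin{itemize}
\item[(i)] The system satisfies \eqref{stab} and is balanced with respect to full Gramians, with $\cU=1$ and $\sigma_1>\sigma_2$.
\item[(ii)] For $u\equiv1$, $r=1$ and $\tau=T$, the assumptions of Theorem \ref{main} hold with $a=2$, $b=\kappa$ and $c=0$, but
\[
\|y-y_r\|_{L^2_T}>C\,\sigma_2\,\|u\|_{L^2_T}.
\]
\end{itemize}
\end{thm}
\begin{proof}
For $s,z\in\R$, let
\[
F(s,z)=\max_{1\leq\omega\leq\kappa}\Big(\omega s-\frac{\omega^2}2z\Big).
\]
This function is globally Lipschitz. Wherever it is differentiable, $\nabla F=(\omega,-\omega^2/2)$ for a maximizer $\omega$. For $z>0$, the maximizer is unique and equals $\omega(s,z)=\min\{\kappa,\max\{1,s/z\}\}$. We also define
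\[
H(s,z)=\int_0^{\max\{z,0\}}\omega(s,\zeta)\,d\zeta.
\]
The function $\omega(s,\zeta)$ is nondecreasing in $s$, and a direct computation gives
\begin{align}\label{area}
\int_0^\infty(\omega(s,\zeta)-1)\,d\zeta=\max\{s,0\}\log\kappa.
\end{align}
Thus $H$ is globally Lipschitz. Almost everywhere, $0\leq\partial_sH\leq\log\kappa$ and $\partial_zH=\vartheta\omega$, where $\vartheta\in\{0,1\}$ and $\omega$ is the maximizer appearing in $\nabla F$.

Put $C_\kappa=2+\log\kappa$ and fix $\sigma>1$ with $C\sigma<C_\kappa$. Choose $\epsilon>0$ so small that
\begin{align}\label{eps}
(1+\epsilon\sigma)^2<\sigma(1-2\epsilon\log\kappa),\qquad\epsilon\sigma<1,\qquad1<s_*:=\frac1{1-\epsilon C_\kappa}<\sqrt\sigma.
\end{align}
We consider the system
\begin{align}\label{example}
\dot x_1=-x_1+\epsilon H(x_1,x_2)+u,\qquad\dot x_2=F(x_1,x_2),\qquad y=x_1/\epsilon,
\end{align}
and claim that $P=\diag(1,\sigma)$ and $Q=\diag(\epsilon^{-2},\sigma)$ are full Gramians.

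Let $A$ be the Jacobian of the drift $f$ at a point where the above formulas hold, and let $\Delta\in\R^2$. Then
\begin{align*}
2\langle\Delta,A\Delta\rangle_{P^{-1}}+\Delta_1^2&=-(1-2\epsilon\,\partial_sH)\xi^2+2(1+\epsilon\sigma\vartheta)\xi\zeta-\sigma\zeta^2,&(\xi,\zeta)&=(\Delta_1,\omega\Delta_2/\sigma),\\
2\langle\Delta,A\Delta\rangle_Q+\Delta_1^2/\epsilon^2&=-(1-2\epsilon\,\partial_sH)\xi^2+2(\vartheta+\epsilon\sigma)\xi\zeta-\sigma\zeta^2,&(\xi,\zeta)&=(\Delta_1/\epsilon,\omega\Delta_2).
\end{align*}
Both right-hand sides are at most
\[
-(1-2\epsilon\log\kappa)\xi^2+2(1+\epsilon\sigma)|\xi\zeta|-\sigma\zeta^2,
\]
which is negative definite by \eqref{eps}. Since $\omega\geq1$, both left-hand sides are at most $-\lambda_0|\Delta|^2$, with $\lambda_0>0$ independent of the point. For fixed $\Delta$ and almost every $x'$, we integrate these inequalities along the segment from $x'$ to $x=x'+\Delta$. This replaces $A\Delta$ by $f(x)-f(x')$, and the result extends to all $x'$ by continuity. As $S_{P^{-1}}(x,x')=\Delta_1$ and $U_{P^{-1}}=1$, we obtain \eqref{Pdef}, \eqref{O} and \eqref{stab} with $X=Q$. The change of variables $(x_1,x_2)\mapsto(x_1/\sqrt\epsilon,x_2)$ balances the system, with $\sigma_1=1/\epsilon>\sigma=\sigma_2$. This proves (i). The change affects neither $x_2$ nor the outputs, so we keep working with \eqref{example}.

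Let $u\equiv1$. For $s>0$, we have $F(s,2s)=0$, and \eqref{area} gives $H(s,2s)=C_\kappa s$. Hence $(s_*,2s_*)$ is an equilibrium, and $x(t)$ converges to it by \eqref{stab}. Since $H(s,0)=0$, the reduced model is $\dot x_r=-x_r+1$, $y_r=x_r/\epsilon$. Consequently, $0\leq x_r\leq1$, $\hat p=F(x_r,0)=\kappa x_r$ and
\[
\lim_{t\to\infty}(y(t)-y_r(t))=\frac{s_*-1}\epsilon=C_\kappa s_*>C\sigma.
\]
Here $\phi=1$ and $J=\|u\|_{L^2_T}=\sqrt T$. For large $T$, the last limit gives the lower bound in (ii). Moreover, $\|\hat p\|_{T,\Sigma_2}\leq\sqrt\sigma\,\kappa J\leq\kappa\sigma J$, and
\[
\lim_{T\to\infty}\|x_2\|_{T,\Sigma_2}/J=2s_*\sqrt\sigma<2\sigma .
\]
Thus $a=2$, $b=\kappa$ and $c=0$ are admissible for large $T$.
\end{proof}

Apart from point symmetry, system \eqref{example} meets every assumption of \cite[Theorem 5.2]{source}. Taking $\kappa>1$ and $C=2$ shows that \eqref{old} then fails, however close $\kappa$ is to $1$. Keeping $\sigma=2$ and letting $\kappa\to\infty$ shows that no function of the truncated HSVs alone bounds the error. Smoothness does not help, because the strict inequalities for the Jacobian and the strict violation of the bound persist when $f$ is mollified and its value at the origin is subtracted.

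In this example, $e_0=(\kappa-1)x_r$ and $e_1=0$, so $\eta=\kappa-1$ is an asymmetry bound. Theorem \ref{asym} gives the factor $2+2\log\kappa$, and its logarithmic term is thus optimal up to a factor of $2$. The example has no noise. We do not know whether the dependence of Theorem \ref{main} on the diffusion constant $c$ is optimal as well.

\appendix
\section{Supporting lemmas}

The first lemma is a standard existence theorem, see \cite[Theorem 3.1.1]{liu}.

\begin{lem}\label{exist}
Let $\mathfrak b(t,x)\in\R^n$ and $\mathfrak s(t,x)\in\R^{n\times q}$ be progressively measurable and continuous in $x$. Assume that, for each $R>0$, almost surely $\int_0^T\sup_{|x|\leq R}(|\mathfrak b|+|\mathfrak s|^2)\,dt<\infty$, and that there are nonnegative adapted processes $K_R$ with integrable paths such that
\begin{align*}
2\langle x-x',\mathfrak b(t,x)-\mathfrak b(t,x')\rangle+|\mathfrak s(t,x)-\mathfrak s(t,x')|^2&\leq K_R(t)|x-x'|^2&&\text{for }|x|,|x'|\leq R,\\
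2\langle x,\mathfrak b(t,x)\rangle+|\mathfrak s(t,x)|^2&\leq K_1(t)(1+|x|^2)&&\text{for all }x.
\end{align*}
Then $dx=\mathfrak b(t,x)\,dt+\mathfrak s(t,x)\,dw$, $x(0)=0$, has a unique continuous adapted solution on $[0,T]$.
\end{lem}

The second lemma lets us take expectations without any moment assumptions.

\begin{lem}\label{expect}
Let $W\geq0$ be an It\^o process with $W(0)=0$ and $dW\preceq(\psi_1-\psi_0)\,dt$, where $\psi_0,\psi_1\geq0$ are progressively measurable with integrable paths. Then, for every stopping time $\tau\leq T$,
\[
\EE W(\tau)+\EE\int_0^\tau\psi_0\,dt\leq\EE\int_0^\tau\psi_1\,dt.
\]
\end{lem}
\begin{proof}
Let $(\tau_k)$ be a localizing sequence for the local martingale part of $W$. Integrating up to $\tau\wedge\tau_k$ and taking expectations gives
\[
\EE W(\tau\wedge\tau_k)+\EE\int_0^{\tau\wedge\tau_k}\psi_0\,dt\leq\EE\int_0^\tau\psi_1\,dt .
\]
The claim follows from Fatou's lemma as $k\to\infty$.
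\end{proof}

\begin{thebibliography}{99}

\bibitem{bdc}
P.~Benner, T.~Damm, and Y.~R. Rodriguez Cruz.
Dual pairs of generalized Lyapunov inequalities and balanced truncation of stochastic linear systems.
\emph{IEEE Trans. Automat. Control}, 62(2):782--791, 2017.

\bibitem{bes13}
B.~Besselink, N.~van~de Wouw, J.~M.~A. Scherpen, and H.~Nijmeijer.
Generalized incremental balanced truncation for nonlinear systems.
In \emph{Proc. 52nd IEEE Conference on Decision and Control}, pages 5552--5557, 2013.

\bibitem{bes14}
B.~Besselink, N.~van~de Wouw, J.~M.~A. Scherpen, and H.~Nijmeijer.
Model reduction for nonlinear systems by incremental balanced truncation.
\emph{IEEE Trans. Automat. Control}, 59(10):2739--2753, 2014.

\bibitem{enns}
D.~F. Enns.
Model reduction with balanced realizations: An error bound and a frequency weighted generalization.
In \emph{Proc. 23rd IEEE Conference on Decision and Control}, pages 127--132, 1984.

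\bibitem{glover}
K.~Glover.
All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds.
\emph{Internat. J. Control}, 39(6):1115--1193, 1984.

\bibitem{kawano}
Y.~Kawano.
Controller reduction for nonlinear systems by generalized differential balancing.
arXiv:2111.03209, 2021.

\bibitem{kozono}
H.~Kozono and Y.~Taniuchi.
Limiting case of the Sobolev inequality in BMO, with application to the Euler equations.
\emph{Comm. Math. Phys.}, 214:191--200, 2000.

\bibitem{liu}
W.~Liu and M.~R\"ockner.
\emph{Stochastic Partial Differential Equations: An Introduction}.
Springer, 2015.

\bibitem{moore}
B.~C. Moore.
Principal component analysis in linear systems: Controllability, observability, and model reduction.
\emph{IEEE Trans. Automat. Control}, 26(1):17--32, 1981.

\bibitem{bilinear}
M.~Redmann.
Energy estimates and model order reduction for stochastic bilinear systems.
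\emph{Internat. J. Control}, 93(8):1954--1963, 2020.

\bibitem{drift}
M.~Redmann.
Model reduction for stochastic systems with nonlinear drift.
arXiv:2301.13722, 2023.

\bibitem{controlled}
M.~Redmann.
Dimension reduction for large-scale stochastic systems with non-zero initial states and controlled diffusion.
arXiv:2408.00581, 2024.

\bibitem{source}
M.~Redmann.
Model reduction for fully nonlinear stochastic systems.
arXiv:2508.02263, 2025.

\bibitem{trees}
M.~Redmann.
Tree-based solution representations for quadratic bilinear systems and their consequences in model order reduction.
arXiv:2607.07841, 2026.

\bibitem{sandberg}
H.~Sandberg and A.~Rantzer.
Balanced truncation of linear time-varying systems.
\emph{IEEE Trans. Automat. Control}, 49(2):217--229, 2004.

\bibitem{scherpen}
J.~M.~A. Scherpen.
Balancing for nonlinear systems.
\emph{Systems Control Lett.}, 21(2):143--153, 1993.

\end{thebibliography}

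\end{document}
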